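\documentclass{article}

\usepackage{physics}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\SAdv}{\mathrm{SAdv}}
\newcommand{\Madv}{\mathrm{Madv}}
\newcommand{\pin}{\pi^{\mathrm{in}}}
\newcommand{\pout}{\pi^{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\idle}{\mathrm{idle}}

\title{The Adversary Bound at High Precision:\\ From Catalysts to Near-Optimal Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yolcu \cite{Yolcu} and Belovs and Yolcu \cite{BY} showed that converting one state into another exactly takes at least $\Adv$ steps, where $\Adv$ is the adversary bound, and that $O(\Adv/\eps^2)$ steps suffice for error $\eps$. The factor $1/\eps^2$ is unavoidable for $\Adv$ itself. This note removes it by strengthening the lower bound. I keep the full generality of \cite{Yolcu}: the interaction may be subunitary, need not be read-only, and comes without an inverse.

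Splitting the matrix variable of the adversary bound in two gives a lower bound $\SAdv\ge\Adv$, and a universal algorithm reaches error $\eps$ in about $4\,\SAdv\ln(2/\eps)$ steps. This overhead is optimal for $\SAdv$, asymptotically within a factor of two. Semidefinite programs with more matrix variables reduce it further. A constant number of variables gives overhead $O(\log^{\alpha}(1/\eps))$ for any fixed $\alpha>0$. With $O((\log\log(1/\eps))^2)$ variables the overhead is $32$, and with $O(\eta^{-2}\log(1/\eps))$ variables it is $1+\eta$. In contrast to the exact programs of \cite{BSS,Barnum}, the number of variables never depends on the number of steps.

The algorithm of \cite{Yolcu,BY} is slow because its catalyst has weight of order $\eps^2$ throughout. Ben-David and Ebtehaj \cite{BE} recently observed that a catalyst can be scaled up geometrically if the target state dominates it, but this condition can fail even for problems solvable with one query. I route the conversion through a third state, the time average of an algorithm, which always dominates the catalyst. A tiny seed of this state grows until it has absorbed the initial state, and then decays into the target. Pipelining several such stages removes the remaining logarithm.

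The results also hold for worst-case error in query problems. As consequences, I obtain a continuous-time version of the theorem of \cite{Yolcu}, which was left open there, and a polynomial-time approximation scheme for the optimal control time. I also show that the multiplicative adversary bound is tight up to $O(\log(1/\eps))$ for state generation, but can be off by $\Omega(1/\eps)$ for state conversion.
\end{abstract}

\tableofcontents

\section{The problem - conversion with small error}\label{sec:problem}
We work in the model of \cite{Yolcu}, which has three finite-dimensional registers $\A,\B,\mathcal C$. Each step applies a fixed operator $L$ with $\|L\|\le1$ to $\A\B$. Before and after each step, the algorithm applies a unitary of its choice to $\B\mathcal C$. It may enlarge $\mathcal C$ by ancillas in the state $\ket0$, which I suppress in the notation. There is a unit vector $\ket\idle\in\B$ with $L(\ket\varphi\ket\idle)=\ket\varphi\ket\idle$ for every $\ket\varphi\in\A$.

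We are given a unit vector $\ket\xi$ and a target $\ket\tau$ in $\A\B\mathcal C$. An algorithm whose total evolution operator is $E$ has \textbf{error} $\|E\ket\xi-\ket\tau\|$. Let $Q_\eps$ be the least number of steps that achieves error at most $\eps$. Query problems are the special case in which $L$ is block-diagonal in $\A$; see Subsection \ref{sec:query}.

Let $\rho_\xi,\rho_\tau$ be the reduced density matrices of $\ket\xi,\ket\tau$ on $\A$. For an operator $\pi$ on $\A\B$, write
\[
\pi_\A:=\mathrm{tr}_\B\,\pi,\qquad \Delta(\pi):=\mathrm{tr}_\B\big(L\pi L^\dagger-\pi\big).
\]
Since $\|L\|\le 1$,
\begin{equation}\label{eq:trace}
\mathrm{tr}\,\Delta(\pi)\le0\qquad\text{for all }\pi\succeq0.
\end{equation}
The adversary bound and the main theorem of \cite{Yolcu} read
\begin{gather}
\Adv:=\inf\{\mathrm{tr}\,\overline\pi:\ \overline\pi\succeq0,\ \Delta(\overline\pi)=\rho_\tau-\rho_\xi\},\label{eq:adv}\\
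\Adv\le Q_0,\qquad Q_\eps\le\lceil4\,\Adv/\eps^2\rceil.\label{eq:old}
\end{gather}
(The $4$ disappears if a flagged part of the final state is discarded, as in the statement in \cite{Yolcu}.) Our aim is to shrink the gap between the two bounds in \eqref{eq:old}. Throughout, $0<\eps\le1/2$ and
\[
\ell:=\ln(2/\eps).
\]

\section{Quantum algorithms as sequences of moves}\label{sec:moves}
This section restates two tools from \cite{Yolcu,BY}.

\begin{definition}\label{def:move}
Let $\rho\succeq0$ be an operator on $\A$. A \textbf{move} at $\rho$ is an operator $\pi\succeq0$ on $\A\B$ with $\pi_\A\preceq\rho$. It leads to $\rho+\Delta(\pi)$, which is again positive semidefinite. We write $\rho\Rightarrow_N\rho'$ if a sequence of $N$ moves leads from $\rho$ to $\rho'$.
\end{definition}

The move $0$ is always available, and moves can be added and scaled. Hence $\rho\Rightarrow_N\rho'$ and $\omega\Rightarrow_N\omega'$ imply $\alpha\rho+\beta\omega\Rightarrow_N\alpha\rho'+\beta\omega'$ for $\alpha,\beta\ge0$. In words, different summands of a state can be processed simultaneously.

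\begin{proposition}[\cite{Yolcu}, following \cite{BSS,Barnum}]\label{prop:moves}
$\ket\xi$ can be converted exactly to $\ket\tau$ in $N$ steps iff $\rho_\xi\Rightarrow_N\rho_\tau$. This holds for any normalization of $\ket\xi$.
\end{proposition}
\begin{proof}
Proposition 1 of \cite{Yolcu} is this statement with $\pi_\A=\rho$ required in each move. Adding $(\rho-\pi_\A)\otimes\ket\idle\bra\idle$ to a move enforces that equality and leaves $\Delta(\pi)$ unchanged.
\end{proof}

The second tool allows us to pretend that a small \emph{seed} $\omega$ is present at the start.

\begin{proposition}[\cite{Yolcu,BY}]\label{prop:seed}
If $\rho_\xi+\omega\Rightarrow_N\rho_\tau+\omega'$ with $\omega,\omega'\succeq0$, then some $N$-step algorithm has error at most $\sqrt{\mathrm{tr}\,\omega}+\sqrt{\mathrm{tr}\,\omega'}$.
\end{proposition}
\begin{proof}
Let $\ket v,\ket{v'}$ purify $\omega,\omega'$, and add a qubit to $\mathcal C$. Proposition \ref{prop:moves} gives an algorithm $E$ that maps $\ket\xi\ket0+\ket v\ket1$ to $\ket\tau\ket0+\ket{v'}\ket1$. So
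\begin{equation}\label{eq:errorvector}
E\ket\xi\ket0-\ket\tau\ket0=\ket{v'}\ket1-E\ket v\ket1,
\end{equation}
and the claim follows from $\|E\|\le1$.
\end{proof}

\section{Split adversary bounds}\label{sec:bounds}
Suppose that moves $\pi^0,\dots,\pi^{h-1}$ lead through the states $\rho=\rho^0,\rho^1,\dots,\rho^h=\rho'$. The adversary bound retains only the sum $\overline\pi=\sum_t\pi^t$ and the bound $\mathrm{tr}\,\overline\pi\le h$. We retain a little more by cutting the algorithm at a random time $X\in\{0,\dots,h-1\}$. Put
\begin{equation}\label{eq:cut}
\sigma:=\sum_t\Pr[X=t]\,\rho^t,\quad
\pin:=\sum_t\Pr[X>t]\,\pi^t,\quad
\pout:=\sum_t\Pr[X\le t]\,\pi^t.
\end{equation}
Then $\pin+\pout=\overline\pi$. Since $\Delta(\pi^t)=\rho^{t+1}-\rho^t$, telescoping gives
\begin{equation}\label{eq:inout}
\Delta(\pin)=\sigma-\rho,\qquad\Delta(\pout)=\rho'-\sigma,\qquad\pin,\pout\succeq0.
\end{equation}
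If $X$ is uniform, adding the inequalities $\pi^t_\A\preceq\rho^t$ gives
\begin{equation}\label{eq:dominate}
(\pin+\pout)_\A\preceq h\,\sigma.
\end{equation}

\begin{definition}[Split adversary bound]\label{def:cell}
Let $h>0$ and $\rho,\rho'\succeq0$. An \textbf{$h$-cell} from $\rho$ to $\rho'$ is any triple $(\sigma,\pin,\pout)$ satisfying \eqref{eq:inout} and \eqref{eq:dominate}. The \textbf{split adversary bound} $\SAdv$ is the infimum of the $h$ for which an $h$-cell from $\rho_\xi$ to $\rho_\tau$ exists.

An \textbf{$(r,h)$-chain} consists of positive semidefinite operators $\rho_0,\dots,\rho_r$ with $\rho_0=\rho_\xi$ and $\rho_r=\rho_\tau$, and an $h$-cell from $\rho_{j-1}$ to $\rho_j$ for each $j=1,\dots,r$.
\end{definition}

For fixed $r$ and $h$, finding a chain is a semidefinite feasibility problem with $2r$ matrix variables on $\A\B$. By \eqref{eq:trace}, every $\sigma$ and $\rho_j$ in a chain has trace at most $1$. In particular, $\pin+\pout$ is feasible in \eqref{eq:adv} with trace at most $h$ when $r=1$. Together with the discussion above, this proves
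\begin{equation}\label{eq:sandwich}
\Adv\le\SAdv\le Q_0.
\end{equation}
By compactness, a finite nonzero $\SAdv$ is attained, and $\SAdv=0$ means $\rho_\xi=\rho_\tau$.

Nonuniform cutting times yield more constraints. Let $\Pr[X=t]$ be proportional to $e^{-\lambda t/h}$. Then $\Pr[X=t]\ge e^{-|\lambda|}/h$ for every $t$. Summing geometric series, we also get
\begin{align*}
(e^{\lambda/h}-1)\Pr[X>t]&\le\Pr[X=t]\qquad\text{if }\lambda>0,\\
(1-e^{\lambda/h})\Pr[X\le t]&\le\Pr[X=t]\qquad\text{if }\lambda<0.
\end{align*}
The next definition records these inequalities for several rates $\lambda$ at once.

\begin{definition}\label{def:graded}
Fix integers $b\ge2$ and $m,h\ge1$, and let
\[
(\lambda_1,\dots,\lambda_{2m}):=(b^{m-1},\dots,b,1,-1,-b,\dots,-b^{m-1}).
\]
A \textbf{graded $h$-cell} from $\rho$ to $\rho'$ consists of triples $(\sigma_k,\pin_k,\pout_k)$, $1\le k\le2m$, that satisfy \eqref{eq:inout}, have a common sum $\pin_k+\pout_k=\overline\pi$, and obey
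\begin{align}
\overline\pi_\A&\preceq h\,e^{|\lambda_k|}\sigma_k&&\text{for all }k,\label{eq:g1}\\
(e^{\lambda_k/h}-1)(\pin_k)_\A&\preceq\sigma_k&&\text{for }k\le m,\label{eq:g2}\\
(1-e^{\lambda_k/h})(\pout_k)_\A&\preceq\sigma_k&&\text{for }k>m.\label{eq:g3}
\end{align}
A \textbf{graded $(r,h)$-chain} is defined like an $(r,h)$-chain, with graded cells in place of cells.
\end{definition}

Finding a graded chain is a semidefinite feasibility problem with $4mr$ matrix variables on $\A\B$ and $O(mr)$ matrix constraints.

\begin{proposition}\label{prop:lower}
Let $r,h$ be positive integers with $Q_0\le rh$. Then an $(r,h)$-chain exists, and so does a graded $(r,h)$-chain for all $b$ and $m$.
\end{proposition}
\begin{proof}
Pad an exact algorithm to $rh$ moves, and divide it into $r$ pieces of length $h$. Apply \eqref{eq:cut} to each piece. The uniform distribution gives a cell. The distributions proportional to $e^{-\lambda_kt/h}$ give a graded cell, because the three probability estimates above and $\pi^t_\A\preceq\rho^t$ imply \eqref{eq:g1}--\eqref{eq:g3} term by term.
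\end{proof}

The bound $\SAdv$ has a short dual form, which is not needed later. There is \emph{no} $h$-cell from $\rho_\xi$ to $\rho_\tau$ iff there are Hermitian $\Gamma_0,\Gamma_1$ on $\A$ with $\mathrm{tr}(\Gamma_1\rho_\tau)>\mathrm{tr}(\Gamma_0\rho_\xi)$ and
\begin{equation}\label{eq:dual}
L^\dagger(\Gamma_i\otimes I)L-\Gamma_i\otimes I\preceq\frac{\Gamma_0-\Gamma_1}{h}\otimes I\qquad(i=0,1).
\end{equation}
To see this, add an idle term to $\pin$ so that \eqref{eq:dominate} is an equality. A cell then exists iff $(\rho_\xi,\rho_\tau)$ lies in the cone of pairs
\[
\big(\overline\pi_\A/h-\Delta(\pin),\ \overline\pi_\A/h+\Delta(\pout)\big),\qquad\overline\pi=\pin+\pout,\quad \pin,\pout\succeq0.
\]
This cone is closed, as the first entry has trace at least $\mathrm{tr}\,\overline\pi/h$. The functional $(\rho,\rho')\mapsto\mathrm{tr}(\Gamma_0\rho)-\mathrm{tr}(\Gamma_1\rho')$ is nonnegative on it exactly when \eqref{eq:dual} holds, so the separation theorem gives the claim. The ordinary adversary method is the special case $\Gamma_0-\Gamma_1=hI$. The general case lets the speed limit depend on the current state.

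\section{Matching the lower bounds by universal algorithms}\label{sec:algorithms}
We now take an arbitrary feasible solution of one of these programs, which need not come from an algorithm, and build an algorithm from it.

\subsection{One cell}
By \eqref{eq:dominate}, a state containing $w\sigma$ supports the move $(w/h)\pin$, and this move produces more $\sigma$. So $\sigma$ catalyzes its own production. The growth phase below uses the geometric rescaling of \cite{BE}.

\begin{proposition}\label{prop:cell}
Given an $h$-cell from $\rho_\xi$ to $\rho_\tau$ and $x>0$, we have
\[
\rho_\xi+x\sigma\ \Rightarrow_n\ (1+x)\sigma\ \Rightarrow_n\ \rho_\tau+x\sigma,\qquad n:=\left\lceil\frac{\ln(1+1/x)}{\ln(1+1/h)}\right\rceil.
\]
Consequently, $Q_\eps\le2\lceil(h+\frac12)\ln(1+4/\eps^2)\rceil$.
\end{proposition}
\begin{proof}
Let $w_s:=\min\{x(1+1/h)^s,1+x\}$ and $y_s:=w_{s+1}-w_s$. Then $w_0=x$, $w_n=1+x$, and $0\le hy_s\le w_s\le w_{s+1}$.

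For $s=0,\dots,n-1$, apply $y_s\pin$ at the state $(1+x-w_s)\rho_\xi+w_s\sigma$. This is a move by \eqref{eq:dominate}. By \eqref{eq:inout}, it leads to the same expression with $s+1$ in place of $s$.

Next, for $s=n-1,\dots,0$, apply $y_s\pout$ at the state $w_{s+1}\sigma+(1+x-w_{s+1})\rho_\tau$. This is a move for the same reason, and it replaces $w_{s+1}$ by $w_s$.

For the last claim, use Proposition \ref{prop:seed} with $x=\eps^2/4$, and $\ln(1+1/h)\ge1/(h+\frac12)$.
\end{proof}

\subsection{A wave through many cells}
Running the cells of a chain one after another would cost the logarithm $r$ times. Instead, we send a broad wave through the chain, so that its leading tail seeds each cell before the bulk arrives.

\begin{proposition}\label{prop:wave}
If an $(r,h)$-chain exists and $h\ge1$, then for every $\kappa>0$,
\[
Q_\eps\le N:=\left\lceil e^{2\kappa}\left(1+\frac{4\ell}{\kappa r}\right)rh\right\rceil.
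\]
\end{proposition}
\begin{proof}
Denote the cells by $(\sigma_j,\pin_j,\pout_j)$. Let $G$ be the distribution function of the density $g(u)=\frac\kappa2e^{-\kappa|u|}$. Put
\[
v:=e^{-2\kappa}/h\le1,\qquad u_0:=2\ell/\kappa,\qquad G_j(s):=G(vs-j-u_0)\quad(0\le j\le r).
\]
At time $s$, we want to be at the convex combination
\[
\rho(s):=(1-G_0(s))\,\rho_\xi+\sum_{j=1}^r\big(G_{j-1}(s)-G_j(s)\big)\sigma_j+G_r(s)\,\rho_\tau.
\]
With $y_j:=G_j(s+1)-G_j(s)\ge0$, we apply
\[
\pi(s):=\sum_{j=1}^r\big(y_{j-1}\pin_j+y_j\pout_j\big).
\]
There are three things to check.
\begin{itemize}
\item \emph{$\pi(s)$ leads to $\rho(s+1)$.} By \eqref{eq:inout},
\[
\Delta(\pi(s))=\sum_{j=1}^r\big(y_{j-1}(\sigma_j-\rho_{j-1})+y_j(\rho_j-\sigma_j)\big).
\]
The terms in $\rho_1,\dots,\rho_{r-1}$ cancel, leaving $\rho(s+1)-\rho(s)$.

\item \emph{$\pi(s)$ is a move at $\rho(s)$.} By \eqref{eq:dominate}, it suffices to show
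\[
h\max\{y_{j-1},y_j\}\le G_{j-1}(s)-G_j(s)\qquad(1\le j\le r).
\]
Let $u=vs-j-u_0$, and let $g_{\min}$ be the minimum of $g$ on $[u,u+2]$. On this interval, $g\le e^{2\kappa}g_{\min}$. Both $y_{j-1}$ and $y_j$ are integrals of $g$ over subintervals of length $v$, so the left side is at most $hve^{2\kappa}g_{\min}=g_{\min}$. The right side is $\int_u^{u+1}g\ge g_{\min}$.

\item \emph{The endpoints are nearly correct.} Let $\gamma:=G(-u_0)=\eps^2/8$. Then $G_0(0)=\gamma$. Also $vN\ge r+2u_0$, so $G_r(N)\ge1-\gamma$. Hence $\rho(0)=(1-\gamma)\rho_\xi+\omega$ and $\rho(N)=(1-\gamma)\rho_\tau+\omega'$, where $\omega,\omega'\succeq0$ have trace at most $\gamma$.
\end{itemize}
Dividing by $1-\gamma$ and applying Proposition \ref{prop:seed} gives error at most $2\sqrt{\gamma/(1-\gamma)}<\eps$.
\end{proof}

\subsection{Packets through graded cells}
The wave has exponential tails, and needs about $\ell$ cells to reach constant overhead. Graded cells permit doubly exponential tails. We divide the state into $2m$ \emph{packets}, where packet $k$ has weight $\mu_k:=e^{-|\lambda_k|}$. They pass through each cell in order. A packet uses its predecessor as a catalyst to enter the cell, and its successor as a catalyst to leave.

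Fix a graded cell from $\rho$ to $\rho'$. While packet $k$ is inside it, the packet is in the state $\zeta_k:=\mu_k\sigma_k$. The missing neighbours of the first and last packets are replaced by a seed,
\[
\zeta_0:=\zeta_{2m+1}:=\nu\sigma_m,\qquad\nu:=e^{1-2b^m}.
\]

\begin{proposition}\label{prop:packet}
For $1\le k\le2m$,
\begin{align*}
\mu_k\rho+\zeta_{k-1}\ &\Rightarrow_{2bh}\ \zeta_k+\zeta_{k-1}&&\text{(entering)},\\
\zeta_k+\zeta_{k+1}\ &\Rightarrow_{2bh}\ \mu_k\rho'+\zeta_{k+1}&&\text{(leaving)}.
\end{align*}
\end{proposition}
\begin{proof}
Set $\lambda_0:=b^m$ and $\lambda_{2m+1}:=-b^m$. By \eqref{eq:g1},
\[
\frac{e^{-2|\lambda_i|}}{h}\,\overline\pi_\A\preceq\zeta_i\qquad(0\le i\le2m+1).
\]
Both $\pin_k$ and $\pout_k$ are at most $\overline\pi$. So in $h$ moves, the presence of $\zeta_i$ lets us transfer weight up to $e^{-2|\lambda_i|}$ from $\rho$ to $\sigma_k$, or from $\sigma_k$ to $\rho'$. The summand $\zeta_i$ is unchanged by this.
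\begin{itemize}
\item \emph{Entering with $k>m$, or leaving with $k\le m$.} The relevant neighbour $i$ satisfies $|\lambda_i|\le|\lambda_k|/2$ or $|\lambda_i|=|\lambda_k|=1$. In both cases $e^{-2|\lambda_i|}\ge\mu_k/3$. So $3h\le2bh$ moves transfer the whole packet.

\item \emph{Entering with $k\le m$.} Here $\lambda_{k-1}=b\lambda_k$. First use $\zeta_{k-1}$ for $h$ moves to transfer weight $e^{-2b\lambda_k}$ to $\sigma_k$. Once weight $w$ has been transferred, $(e^{\lambda_k/h}-1)w\,\pin_k$ is a move by \eqref{eq:g2}, and it multiplies $w$ by $e^{\lambda_k/h}$. After $(2b-1)h$ such moves, $w=e^{-\lambda_k}=\mu_k$.

\item \emph{Leaving with $k>m$.} While the packet has weight $w$ on $\sigma_k$, the operator $(1-e^{\lambda_k/h})w\,\pout_k$ is a move by \eqref{eq:g3}. It multiplies $w$ by $e^{-|\lambda_k|/h}$ and sends the difference to $\rho'$. After $(2b-1)h$ such moves, $w=e^{-2b|\lambda_k|}=e^{-2|\lambda_{k+1}|}$. Use $\zeta_{k+1}$ for $h$ more moves to transfer this remainder.\qedhere
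\end{itemize}
\end{proof}

\begin{proposition}\label{prop:pipeline}
If a graded $(r,h)$-chain exists, then some algorithm with at most $8b(r+m)h$ steps has error at most $4\sqrt r\,e^{-b^m}$.
\end{proposition}
\begin{proof}
Let $M:=\sum_k\mu_k\ge2/e$. Let $\omega$ be the sum of the seeds of the $r$ cells, so that $\mathrm{tr}\,\omega\le r\nu$. Start at $M\rho_\xi+\omega$, and divide time into rounds of $2bh$ moves. We let packet $k$
\[
\text{enter cell $j$ in round }4j+2k-5\quad\text{and leave it in round }4j+2k-2.
\]
It rests in cell $j$ during the two rounds in between, and enters cell $j+1$ in the round after it leaves cell $j$.

When packet $k$ enters a cell, packet $k-1$ is resting there, unless $k=1$. When it leaves, packet $k+1$ is resting there, unless $k=2m$. In the two exceptional cases we use the cell's seed, which is always present. Packets enter in odd rounds and leave in even rounds, so each cell hosts at most one operation per round. Moreover, in any round, each packet is entering, resting in or leaving at most one cell. The operations of a round therefore involve disjoint summands of the state, and can be performed simultaneously by Proposition \ref{prop:packet}.

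After $4r+4m-2$ rounds the state is $M\rho_\tau+\omega$. Divide by $M$ and apply Proposition \ref{prop:seed}. The error is at most $2\sqrt{r\nu/M}\le\sqrt2\,e\sqrt r\,e^{-b^m}\le4\sqrt r\,e^{-b^m}$.
\end{proof}

Putting the lower and upper bounds together:

\begin{thm}\label{thm:main}
Consider any problem as in Section \ref{sec:problem}. Let $0<\eps\le1/2$ and $\ell=\ln(2/\eps)$.
\begin{enumerate}
\item The split adversary bound satisfies
\[
\Adv\le\SAdv\le Q_0,\qquad Q_\eps\le2\left\lceil\left(\SAdv+\tfrac12\right)\ln\left(1+4/\eps^2\right)\right\rceil.
\]
\item In each row of the following table, let $h$ be a positive integer and $T=rh$. If $Q_0\le T$, the program is feasible. Conversely, if the program is feasible, $Q_\eps$ obeys the stated bound.
\end{enumerate}
\begin{center}\upshape\small
\begin{tabular}{@{}llll@{}}
\toprule
&Program&Variables&Bound on $Q_\eps$\\
\midrule
(a)&graded, $r=1$, any $m$, $b=\lceil(2\ell)^{1/m}\rceil$&$4m$&$8(m+1)\,b\,T$\\
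(b)&graded, $b=2$, $r=m=1+\lceil\log_2\ell\rceil$&$4m^2$&$32\,T$\\
(c)&chain, any $r$&$2r$&$\lceil(1+O(\sqrt{\ell/r}+\ell/r))\,T\rceil$\\
(d)&chain, $r=\lceil72\ell/\eta^2\rceil$, $0<\eta\le1$&$2r$&$\lceil(1+\eta)\,T\rceil$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
Part 1 is \eqref{eq:sandwich} and Proposition \ref{prop:cell}. Feasibility in part 2 is Proposition \ref{prop:lower}.

Rows (a) and (b) follow from Proposition \ref{prop:pipeline}. In (a), the error is at most $4e^{-2\ell}=\eps^2$. In (b), we have $2\sqrt m\le e^{2^{m-1}}$ and $2^{m-1}\ge\ell$, so the error is at most $2e^{-2^{m-1}}\le\eps$.

Rows (c) and (d) follow from Proposition \ref{prop:wave}. For (c), take $\kappa=\min\{1,\sqrt{\ell/r}\}$. For (d), take $\kappa=\eta/6$ and use $e^{\eta/3}(1+\eta/3)\le e^{2\eta/3}\le1+\eta$.
\end{proof}

\section{Further remarks}
\subsection{Worst-case error and output conditions}\label{sec:query}
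In a query problem, $L=\sum_a\ket a\bra a\otimes L_a$, and we want $\ket{\xi_a}\mapsto\ket{\tau_a}$ for every input $a$. We encode this by $\ket\xi=\sum_a\sqrt{p_a}\ket a\ket{\xi_a}$ and $\ket\tau=\sum_a\sqrt{p_a}\ket a\ket{\tau_a}$, with any positive probabilities $p_a$. To control the error on each input, \cite{Yolcu} has to modify the objective in \eqref{eq:adv}. Our programs need no modification.

Indeed, let $P$ be a projector on $\A$ that commutes with $L$. Then $\mathrm{tr}(P\Delta(\pi))\le0$ for $\pi\succeq0$. So $\mathrm{tr}(P\sigma)\le\mathrm{tr}(P\rho_\xi)$ for every $\sigma$ in a chain or graded chain, and likewise for $\rho_\tau$. Apply $P$ to \eqref{eq:errorvector}, commute it with $E$, and repeat the trace estimates for the seeds. For each algorithm in Theorem \ref{thm:main}, this gives
\[
\|P(E\ket\xi-\ket\tau)\|\le\eps\,\|P\ket\xi\|
\]
for all such $P$ simultaneously. With $P=\ket a\bra a$, the error is at most $\eps$ on every input.

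Since all constraints are linear in $\rho_\tau$, we can also replace it by a variable $\rho'$ that ranges over a set of acceptable outputs. For example, $\rho'$ is the reduced density matrix of a vector within distance $\delta$ of $\ket\tau$ iff there is a matrix $W$ with
\[
\begin{pmatrix}\rho'&W\\W^\dagger&\rho_\tau\end{pmatrix}\succeq0,\qquad\mathrm{tr}(\rho'+\rho_\tau-W-W^\dagger)\le\delta^2.
\]
This follows by factoring the block matrix. For worst-case error, bound the $a$th diagonal entry by $\delta^2p_a$ instead of bounding the trace. Theorem \ref{thm:main} then holds with $Q_\delta$ and $Q_{\delta+\eps}$ in place of $Q_0$ and $Q_\eps$. In particular, let $T_\delta$ be the least feasible $T$ in row (b). Then
\[
Q_{\delta+\eps}/32\ \le\ T_\delta\ \le\ Q_\delta+1+\lceil\log_2\ell\rceil\qquad\text{for every }\delta\ge0.
\]

\subsection{Comparison with earlier bounds, and sharpness}\label{sec:examples}
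The following examples use the standard phase oracle for a uniformly distributed $a\in\{0,1\}^D$. Thus $L_a\ket i=(-1)^{a_i}\ket i$ for $1\le i\le D$, and $\ket\idle$ is one further basis vector. The Fourier basis of $\A$ is indexed by sets $S\subseteq\{1,\dots,D\}$, and a step changes $|S|$ by at most one. Let $\chi_n$ be the projector onto the Fourier vector with $S=\{1,\dots,n\}$. Put $\theta_n:=\chi_n\otimes\ket{n+1}\bra{n+1}$, so that $\Delta(\theta_n)=\chi_{n+1}-\chi_n$.

\paragraph{The additive bound.}
For $\rho_\xi=\chi_0$ and $\rho_\tau=(1-2\eps^2)\chi_0+2\eps^2\chi_D$, we have $\Adv\le2\eps^2D$ and $Q_\eps\ge D$. So the order of \eqref{eq:old} cannot be improved, as already noted in \cite{BY}.

\paragraph{Domination by the target.}
In our notation, Theorem 3.8 of \cite{BE} gives exponentially decaying error when there is a $\pi\succeq0$ with $\Delta(\pi)=\rho_\tau-\rho_\xi$ and $\pi_\A\preceq h\rho_\tau$. This is an $h$-cell with $\sigma=\rho_\tau$ and $\pout=0$. For $\rho_\xi=\chi_0$ and $\rho_\tau=\chi_1$, one query suffices, but no such $\pi$ exists for any $h$. Indeed, $\pi_\A\preceq h\chi_1$ forces $\mathrm{tr}(\chi_0\Delta(\pi))\ge0$, whereas the required value is $-1$. Allowing a free intermediate state $\sigma$ is what turns the condition into a lower bound.

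\paragraph{The multiplicative bound.}
For $c>1$, the multiplicative adversary bound \cite{Spalek,LR,MR} is
\[
\Madv^c:=\sup\left\{\log_c\frac{\mathrm{tr}(\Gamma\rho_\tau)}{\mathrm{tr}(\Gamma\rho_\xi)}:\ \Gamma\succ0,\ L^\dagger(\Gamma\otimes I)L\preceq c\,\Gamma\otimes I\right\}.
\]
It cannot take the place of $\SAdv$ in Theorem \ref{thm:main}.

\begin{proposition}
Let $\eps\le1/4$, $\rho_\xi=\frac12(\chi_0+\chi_D)$ and $\rho_\tau=\rho_\xi+2\eps(\chi_D-\chi_0)$. Then $Q_\eps\ge D/2$, while $\Madv^c\le2\eps D$ for every $c>1$.
\end{proposition}
\begin{proof}
After fewer than $D/2$ steps, the component of the state with $|S|>D/2$ is exactly the image of the initial component with $|S|=D$. It has norm $\sqrt{1/2}$. The corresponding component of $\ket\tau$ has norm $\sqrt{1/2+2\eps}>\sqrt{1/2}+\eps$.

For a feasible $\Gamma$, the numbers $g_n:=\mathrm{tr}(\Gamma\chi_n)$ satisfy $g_{n+1}\le cg_n$. Therefore
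\[
\frac{\mathrm{tr}(\Gamma\rho_\tau)}{\mathrm{tr}(\Gamma\rho_\xi)}=1+4\eps\,\frac{g_D-g_0}{g_D+g_0}\le1+4\eps\tanh\frac{D\ln c}{2}\le c^{2\eps D}.\qedhere
\]
\end{proof}

\paragraph{Chains.}
Our analysis of ungraded chains is sharp up to constants, for every $r$.

\begin{proposition}
Let $r\ge1$ and $\eps\le e^{-4}$. For all sufficiently large $h$, there is a problem that has an $(r,h)$-chain and satisfies
\[
Q_\eps\ge\left(1+\Omega\big(\sqrt{\ell/r}+\ell/r\big)\right)rh.
\]
For $r=1$, it also satisfies $Q_\eps\ge2h\ln(1/\eps)-1$.
\end{proposition}
\begin{proof}
Let $Y_1,\dots,Y_r$ be independent, with $\Pr[Y_j\ge n]=(1+1/h)^{-n}$ for $n=0,1,\dots$. Let $Z_j:=Y_1+\dots+Y_j$ and $Z_0:=0$. Define
\[
\rho_j=\sigma_j:=\mathbb E\,\chi_{\min\{Z_j,D\}},\qquad\pin_j:=\sum_{n<D}\Pr[Z_{j-1}\le n<Z_j]\,\theta_n,\qquad\pout_j:=0.
\]
Equation \eqref{eq:inout} holds by telescoping. Since $\Pr[Y_j>n]=h\Pr[Y_j=n]$, we have $\Pr[Z_{j-1}\le n<Z_j]=h\Pr[Z_j=n]$, which gives \eqref{eq:dominate}. So this is a chain from $\rho_\xi=\chi_0$ to $\rho_\tau=\rho_r$.

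An algorithm with $N<D$ steps stays in the subspace $|S|\le N$, so its squared error is at least $\Pr[Z_r>N]$. Take $D$ larger than the claimed bounds. For $r=1$, error $\eps$ requires $(1+1/h)^{-N-1}\le\eps^2$, which proves the second claim.

As $h\to\infty$, the law of $Z_r/h$ converges to the law with density $f(t)=t^{r-1}e^{-t}/(r-1)!$, which decreases for $t\ge r$. For $u\ge1$, the bounds $r!\le e\,r^{r+1/2}e^{-r}$ and $\ln(1+z)\ge z-z^2/2$ give
\[
e\sqrt r\,f(r+u)\ge(1+u/r)^{r-1}e^{-u}\ge\exp\big(-\min\{u,\,3u^2/(2r)\}\big).
\]
Let $\Lambda:=2\ln(1/\eps)-2\ge\max\{6,\ell\}$ and $u:=\max\{\Lambda,\sqrt{2\Lambda r/3}\}\ge2\sqrt r$. The limiting probability of $Z_r/h>r+u/2$ is at least $\frac u2f(r+u)\ge e^{-1-\Lambda}>\eps^2$. Hence $Q_\eps>h(r+u/2)$ for large $h$.
\end{proof}

\subsection{State generation and the multiplicative adversary}
Magnin and Roland \cite{MR} asked whether the multiplicative adversary bound is tight for every error. Their setting is state generation, where the initial state does not depend on the input. There, our argument gives a positive answer up to a logarithmic factor and a small change in the error.

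\begin{proposition}\label{prop:madv}
Consider a query problem with self-inverse unitary oracles $L_a$, initial states $\ket{\xi_a}=\ket0$ and unit vectors $\ket{\tau_a}$. Let $T\ge1$ and $c=4^{1/T}$. If $\Madv^c\le T$, then $O(T\log(1/\eps))$ queries achieve error $\eps$ on every input.
\end{proposition}
\begin{proof}
The cone $\{(c-1)\pi_\A-\Delta(\pi):\pi\succeq0\}$ is closed, because the element given by $\pi$ has trace $(c-1)\,\mathrm{tr}\,\pi$. Its dual cone consists of the Hermitian $\Gamma$ with $L^\dagger(\Gamma\otimes I)L\preceq c\,\Gamma\otimes I$. Restricting to $\ket\idle$ shows that such a $\Gamma$ is positive semidefinite. So $\Gamma+tI$ is feasible for $\Madv^c$ for every $t>0$, and the hypothesis yields $\mathrm{tr}(\Gamma(\rho_\xi-\rho_\tau/4))\ge0$. Hence $\rho_\xi-\rho_\tau/4$ lies in the cone. That is, some $\pi\succeq0$ satisfies
\[
\Delta(\pi)=\sigma-\rho_\xi,\qquad\sigma:=\rho_\tau/4+(c-1)\pi_\A.
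\]
Now $(\sigma,\pi,0)$ is an $h$-cell from $\rho_\xi$ to $\sigma$, with $h=1/(c-1)\le T$. The diagonal of $\Delta(\pi)$ vanishes, so $\sigma$ has a purification whose blocks are unit vectors of the form
\[
\ket{\psi_a}=\tfrac12\ket{\tau_a}\ket0+\tfrac{\sqrt3}2\ket{\varphi_a}\ket1.
\]
By Proposition \ref{prop:cell} and Subsection \ref{sec:query}, we can prepare $\ket{\psi_a}$ to error $\eps/5$ with $O(T\log(1/\eps))$ queries.

One round of amplitude amplification \cite{BHMT}, namely a sign flip on the flag $\ket0$ followed by $2\ket{\psi_a}\bra{\psi_a}-I$, maps $\ket{\psi_a}$ exactly to $\ket{\tau_a}\ket0$. The approximate preparation and its inverse implement this reflection to within $4\eps/5$ in operator norm. The total error is at most $\eps$.
\end{proof}

As in \cite{MR}, let $\Madv_\delta$ be the supremum over $c$ of the minimum of $\Madv^c$ over normalized targets with error at most $\delta$. It is a lower bound on $Q_\delta$. Taking $T=\Madv_\delta+1$ gives
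\[
Q_{\delta+\eps}=O\big((\Madv_\delta+1)\log(1/\eps)\big)\qquad\text{for every }\delta\ge0.
\]

\subsection{Continuous time}
Let $\A\B$ evolve under $e^{-iHt}$. The operator $H$ may be non-Hermitian, provided that $\|e^{-iHt}\|\le1$ for $t\ge0$ and that $H$ annihilates $\A\otimes\ket\idle$. A protocol applies finitely many instantaneous unitaries on $\B\mathcal C$, and its cost is the elapsed time. Define $\Adv$, cells and chains as before, with $\Delta$ replaced by
\[
\Delta_H(\pi):=\mathrm{tr}_\B\big(-iH\pi+i\pi H^\dagger\big).
\]
Along a protocol, the reduced density matrices on $\A$ and $\A\B$ satisfy $\dot\rho(t)=\Delta_H(\pi(t))$ and $\pi(t)_\A=\rho(t)$. So \eqref{eq:cut} applies with integrals in place of sums and $X$ uniform on $[0,h]$. An exact protocol of duration $T$ therefore gives $\Adv\le T$, and an $(r,T/r)$-chain for every $r$. For the converse, we absorb the discretization error in the seed.

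\begin{proposition}
Let $\pi(s)\succeq0$ be bounded and piecewise continuous on $[0,T']$. Suppose that $\rho(s)=\rho(0)+\int_0^s\Delta_H(\pi(t))\,dt$ satisfies $\pi(s)_\A\preceq\rho(s)$. Then for every $\gamma>0$, some protocol of duration $T'$ leads from $\rho(0)+\gamma I$ to $\rho(T')+\omega$, where $0\preceq\omega\preceq2\gamma I$.
\end{proposition}
\begin{proof}
Let $s_t:=tT'/n$, and consider the discrete model with $L=e^{-iHT'/n}$. In this model, $\Delta=(T'/n)\Delta_H+O(n^{-2})$. By uniform convergence of Riemann sums, the operators
\[
\rho^t:=\rho(0)+\gamma I+\sum_{i<t}\Delta(\pi(s_i))\qquad(0\le t\le n)
\]
satisfy $\|\rho^t-\rho(s_t)-\gamma I\|\le\gamma$ when $n$ is large. Thus $\rho^t\succeq\rho(s_t)\succeq\pi(s_t)_\A$, so $\pi(s_t)$ is a move at $\rho^t$. Now apply Proposition \ref{prop:moves}.
\end{proof}

With Proposition \ref{prop:seed} and sufficiently small $\gamma$, each of the following paths gives a protocol with error $\eps$.
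\begin{itemize}
\item Given $\overline\pi$ feasible for $\Adv$, take $\pi(s)=\overline\pi/T'$ and the seed $\overline\pi_\A/T'$, with $T'=5\,\mathrm{tr}\,\overline\pi/\eps^2$. This is the continuous-time form of \eqref{eq:old}.
\item Given an $h$-cell, follow Proposition \ref{prop:cell} with $x=\eps^2/5$, $w(s)=xe^{s/h}$ and $y=\dot w$. The duration is $2h\ln(1+5/\eps^2)$.
\item Given an $(r,h)$-chain, follow Proposition \ref{prop:wave} with $y_j=\dot G_j(s)$. The same estimate on $g$ applies, now for any $h>0$. The duration is $e^{2\kappa}(1+4\ell/(\kappa r))\,rh$.
\end{itemize}

\subsection{Computing the optimal time}
If $L$ is close to the identity, the number of steps can be exponential in the length of the problem description. The exact program of Proposition \ref{prop:moves} is then exponentially large, but a chain is not.

\begin{proposition}
Let $L,\rho_\xi,\rho_\tau$ have rational real and imaginary parts, let $T$ be given in binary, and let $0<\eta\le1$. One can distinguish $Q_0\le T$ from $Q_\eps>(1+\eta)T$ in time polynomial in the input length, $\log(1/\eps)$ and $1/\eta$.
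\end{proposition}
\begin{proof}
Choose $r$ as in row (d), for the parameters $\eps/3$ and $\eta/2$. If $T<6r/\eta$, use the exact program $\rho_\xi\Rightarrow_T\rho_\tau$. Otherwise, use the program for an $(r,h)$-chain with $h=\lceil T/r\rceil$; then $\lceil(1+\eta/2)rh\rceil\le(1+\eta)T$. In both cases the program has polynomial size.

Express the intermediate states in terms of $\rho_\xi$ and the variables on $\A\B$. What remains is a list of operator inequalities and one equation for the endpoint. Their largest violation in operator norm is a convex function of the variables, which we restrict to positive semidefinite matrices of trace at most $T$. Let $\gamma:=\eps^2/(25\dim\A)$. The ellipsoid method \cite{GLS} distinguishes a minimum of $0$ from a minimum above $\gamma$ in polynomial time.

If $Q_0\le T$, the minimum is $0$. Conversely, suppose it is at most $\gamma$. Adding $\gamma I$ to the initial state restores all the inequalities, and the endpoint becomes $\rho_\tau+\omega$ with $0\preceq\omega\preceq2\gamma I$. The new initial state has trace at most $2$. So the perturbed problem can be solved to error $\sqrt2\,\eps/3$ within $(1+\eta)T$ steps. As in Proposition \ref{prop:seed}, removing the perturbation adds at most $(1+\sqrt2)\eps/5$ to the error. The total is below $\eps$.
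\end{proof}

\section{Conclusion and outlook}
The adversary bound limits the trace of the catalyst. This measures an expected cost \cite{BY}, and the factor $1/\eps^2$ is the loss in Markov's inequality. Replacing the trace bound by the operator inequality \eqref{eq:dominate} yields exponential tails, at the price of one more matrix variable. Overlapping several cells in time then brings the overhead down to a constant, or to $1+\eta$.

These results narrow the gap between a lower bound and an algorithm. They do not say that $\SAdv\log(1/\eps)$ is smaller than $\Adv/\eps^2$ on every instance. They also require $\eps>0$, so they do not characterize exact complexity. As in \cite{Yolcu}, the unitaries between steps are free, and I make no claim about their gate complexity.

I leave two questions open. Can a constant number of matrix variables give constant overhead for all $\eps$? And can the wave be combined with the packets, so as to reach overhead $1+\eta$ with a number of variables polynomial in $\log\log(1/\eps)$ and $1/\eta$?

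\section{Further references}
The adversary method is due to Ambainis \cite{Ambainis}. Negative weights were introduced in \cite{HLS}, and Reichardt \cite{Reichardt} proved tightness for Boolean functions at bounded error. Lee et al.\ \cite{LMRSS} treated state conversion with overhead $O(\eps^{-2}\log(1/\eps))$. They noted that this may fall short of a characterization when the complexity is sensitive to the error. Belovs \cite{Belovs} allowed general unitary oracles, and Brandeho and Roland \cite{BR} gave an adiabatic algorithm for Hamiltonian oracles. The $1/\eps^2$ bound of \cite{Yolcu,BY} underlies the theory of transducers \cite{BJY}, and it is the general characterization quoted in recent work such as \cite{DLR}. Faster error decay is known for transducers with special structure, for example in Hamiltonian simulation \cite{CGWZ}.

Apart from \cite{Yolcu,BY}, the closest work is that of Ben-David and Ebtehaj \cite{BE}, whose state conversion theorem is compared with ours in Subsection \ref{sec:examples}. They also show that a measure of multiplicative type characterizes the distributional complexity of search problems, up to a factor depending on the success probabilities. Proposition \ref{prop:madv} is a relative of that result for coherent state generation with worst-case error.

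Replacing a long time expansion by a few time averages has a classical precedent in Fleischer and Skutella's work on flows over time \cite{FS}. Hierarchies of relaxations that certify lower bounds on quantum control times, in a different control model, appear in \cite{NB}.

\end{document}
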